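\documentclass[11pt,a4paper]{llncs}
\usepackage[hmargin=2.75cm,top=2.9cm,bottom=3.3cm]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}

\title{Lexicographical Improvement beyond Bottleneck Games:\\ Optimal Bounds for Approximate Strong Equilibria}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Harks, Klimm and M\"ohring proved that bottleneck congestion games with monotone, set-dependent facility costs have the lexicographical improvement property (LIP), and hence a strong Nash equilibrium. We extend this theorem from the maximum to every symmetric, monotone and unbounded rule $g$ for aggregating facility costs. We give an explicit number $\Delta_n(g)$ such that all $n$-player games have an $\alpha$-approximate strong equilibrium if and only if $\alpha\geq\Delta_n(g)$. The same threshold governs the LIP and pure Nash equilibria. For the $L_p$-norm it equals $n^{1/p}$, and $p=\infty$ is the original theorem.

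We then consider additive games with load-dependent costs. For pure Nash equilibria of weighted games, we show that the threshold is the positive root of $(\alpha+1)^{n-1}=\alpha^n$, which grows like $n/\ln n$. This closes a gap left by Christodoulou et al., whose upper bound was $n$. For unweighted games and coalitions of size at most $k\leq n/2$, the threshold is $k$.

Finally, we extend the existence theorem to splittable games with lower semicontinuous costs, and we determine the threshold for bottleneck games with player-specific costs.
\end{abstract}

\section{Introduction}

When selfish players share resources, a basic question is whether they can reach a state that nobody wishes to leave. A pure Nash equilibrium (PNE) withstands deviations of single players. A strong Nash equilibrium (SNE), as defined by Aumann~\cite{Aumann}, also withstands every joint deviation that benefits all of its participants. Few classes of games are guaranteed to have one.

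Bottleneck congestion games form such a class. Each player selects a set of facilities, the cost of a facility grows with the set of its users, and a player pays the largest cost among her facilities. Harks, Klimm and M\"ohring~\cite{HKM} showed that every profitable deviation of a coalition lexicographically decreases the sorted vector of private costs. A profile that minimizes this vector is therefore a SNE.

Their argument is tied to the maximum. If a player's other facilities also matter, as under an $L_p$-norm with large $p$, then a player with low cost can raise the cost of the worst-off player, and exact equilibria may disappear. It is then natural to let a coalition deviate only if each member gains by a factor of more than $\alpha$. We ask for the least $\alpha$ that guarantees an equilibrium in a class of games, and call it the \emph{threshold} of the class.

Our approach is to sort different quantities. We let the players enter the game one after another and record what each pays on arrival. Minimizing over the order of entry yields a vector that decreases lexicographically along all sufficiently profitable deviations. In a bottleneck game it is the sorted vector of private costs, and for every other aggregation rule it still gives the best possible factor.

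\subsection{Our Results}

We keep the congestion model of~\cite{HKM}, with arbitrary strategy sets and monotone set-dependent costs. A player pays $g(u)$, where $u$ lists the costs of her facilities. The function $g$ need not be continuous, convex or homogeneous. Let $\Delta_n(g)$ be the least $\alpha\geq1$ such that
\begin{equation}\label{eq:delta}
g(u_1\oplus\dots\oplus u_n)\leq\alpha\max_j g(u_j)\quad\text{for all lists }u_1,\dots,u_n,
\end{equation}
where $\oplus$ denotes concatenation. Our main result (Theorem~\ref{thm:main}) states that $\Delta_n(g)$ is the threshold for the LIP, for SNE and for PNE alike.

Smaller factors suffice when costs are added and depend only on loads. For weighted games we lower the best known upper bound for PNE from $n$ to $\Phi_{n-1}\sim n/\ln n$, the positive root of $(\alpha+1)^{n-1}=\alpha^n$. This matches the lower bound of~\cite{CGGPW} for every $n\geq2$ (Theorem~\ref{thm:weighted}). For unweighted games, the threshold against coalitions of size at most $k\leq n/2$ is $k$. Against all coalitions it lies between $\lfloor n/2\rfloor$ and $(n+1)/2$ (Theorem~\ref{thm:unweighted}).

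Our method also weakens two hypotheses that~\cite{HKM} use for exact equilibria of bottleneck games. In splittable games, lower semicontinuous costs suffice (Theorem~\ref{thm:infinite}). In finite games, the users of a facility may have different costs. The threshold is then a maximum cycle mean of a matrix that bounds the players' effects on each other (Theorem~\ref{thm:hetero}).

\subsection{Related Work}

Rosenthal~\cite{Rosenthal} proved that unweighted congestion games with additive costs have a PNE. His potential is the sum of the costs that the players pay when they enter one at a time, and we borrow the idea of entry costs from there. Holzman and Law-Yone~\cite{HL} showed that such games can fail to have a SNE and studied strategy spaces that guarantee one.

Banner and Orda~\cite{BO} analyzed PNE in bottleneck routing games. The LIP, and the existence of SNE in finite bottleneck congestion games and in splittable ones with continuous costs, are due to Harks et al.~\cite{HKM}. The computation of SNE is treated in~\cite{HHKS}. Kukushkin~\cite{Kuk} extended the existence result to facilities whose value also depends on the actions of their users. He further showed that, in his framework, bottleneck aggregation is necessary for SNE to exist in all games. Thus, the special role of the maximum was known. Theorem~\ref{thm:main} determines how much is lost under any other rule.

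Feldotto et al.~\cite{FLS} studied unweighted games in which each player uses her own $L_p$-norm. They gave tight bounds for approximate PNE in terms of the size of the strategies, and suggested weighted games for further study. Takazawa~\cite{Tak} proved that PNE exist for set-dependent costs and general aggregation functions when the strategies are the bases of matroids.

For weighted games with additive, non-decreasing costs, Christodoulou et al.~\cite{CGGPW} showed that $n$-approximate PNE always exist, using the social cost as a potential. They also showed that no factor below $\Phi_{n-1}$ can be guaranteed. We know of no later improvement of either bound. In Section~\ref{sec:load} we follow the established method of bounding the marginal values of an approximate potential on each facility, see Hansknecht et al.~\cite{HKS} and Caragiannis and Fanelli~\cite{CF}. Our contribution there is the choice of the potentials.

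\section{Preliminaries}

A strategic game $G=(N,X,\pi)$ has players $N=\{1,\dots,n\}$, a non-empty set $X=X_1\times\dots\times X_n$ of profiles, and private costs $\pi_i:X\to\R_+$. We write $x_T$ for the restriction of $x$ to $T\subseteq N$, and $-T$ for $N\setminus T$.

\begin{definition}[Approximate equilibria]
Let $\alpha\geq1$. A pair $(x,y)$ is an \emph{$\alpha$-improving move} of a non-empty coalition $S$ if $y_{-S}=x_{-S}$ and $\alpha\,\pi_i(y)<\pi_i(x)$ for all $i\in S$. A profile is an \emph{$(\alpha,k)$-SNE} if no coalition of size at most $k$ has such a move from it. We speak of an \emph{$\alpha$-PNE} if $k=1$ and of an \emph{$\alpha$-SNE} if $k=n$.
\end{definition}

This approximation is multiplicative, whereas the one in~\cite{HKM} is additive. For $a,b\in\R_+^q$, we write $a\prec b$ if $a$ is lexicographically smaller than $b$ after both have been sorted in non-increasing order.

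\begin{definition}[$\alpha$-LIP]
$G$ has the \emph{$\alpha$-LIP} for $\phi:X\to\R_+^q$ if $\phi(y)\prec\phi(x)$ for every $\alpha$-improving move $(x,y)$.
\end{definition}

The case $\alpha=1$ is the LIP of~\cite{HKM}, called the $\pi$-LIP if $\phi=\pi$. In a finite game with the $\alpha$-LIP, no sequence of $\alpha$-improving moves repeats a profile, so every maximal sequence ends in an $\alpha$-SNE.

In a congestion game, costs also make sense when some players are absent. In general, \emph{partial costs} for $G$ are numbers $\pi_i(x_T)\geq0$, for $i\in T\subseteq N$, that depend only on $x_T$ and equal $\pi_i(x)$ for $T=N$. For an order $\sigma=(\sigma(1),\dots,\sigma(n))$ of the players, put $\sigma[t]=\{\sigma(1),\dots,\sigma(t)\}$ and
\[
e_t(\sigma,x)=\pi_{\sigma(t)}(x_{\sigma[t]}),\qquad m_t(\sigma,x)=\max_{l\geq t}e_l(\sigma,x).
\]
We call $e_t$ the \emph{entry cost} of player $\sigma(t)$. The vector $m(\sigma,x)=(m_1,\dots,m_n)$ is non-increasing.

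\begin{definition}[$\alpha$-entry property]
$G$ has the \emph{$\alpha$-entry property} if it has partial costs such that, for every $x\in X$,
\begin{description}
\item[(E1)] $\pi_i(x_T)\leq\pi_i(x_U)$ whenever $i\in T\subseteq U\subseteq N$, and
\item[(E2)] $\pi_{\sigma(t)}(x)\leq\alpha\,m_t(\sigma,x)$ for all orders $\sigma$ and all positions $t$.
\end{description}
\end{definition}

Condition (E2) says that a player can end up with a high cost only if she, or somebody after her, had a high entry cost. The following criterion is the basis of our main result. The proofs of all theorems, of Lemma~\ref{lem:closing} and of Proposition~\ref{prop:maximal} are in the appendix.

\begin{theorem}\label{thm:entry}
Let $G$ have the $\alpha$-entry property, and let $\phi(x)$ be the lexicographical minimum of $m(\sigma,x)$ over all orders $\sigma$.
\begin{enumerate}
\item $G$ has the $\alpha$-LIP for $\phi$.
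\item If $\alpha=1$, then $\phi(x)$ is the sorted vector $\pi(x)$, so $G$ has the $\pi$-LIP.
\item Every lexicographical minimizer $x^*$ of $\phi$ is an $\alpha$-SNE, and $\max_i\pi_i(x^*)\leq\alpha\max_i\pi_i(y)$ for all $y\in X$.
\end{enumerate}
\end{theorem}

\section{Congestion Games with General Aggregation}

\begin{definition}[Congestion model]
A \emph{congestion model} consists of the players $N$, a finite set $F$ of facilities, non-empty strategy sets $X_i\subseteq2^F$, and cost functions $c_f:2^N\to\R_+$ with $c_f(T)\leq c_f(U)$ for $T\subseteq U$. The set of users of $f$ in a profile $x$ is $N_f(x)=\{i:f\in x_i\}$.
\end{definition}

In~\cite{HKM}, costs are specified only for those sets of users that occur in some profile. This makes no difference: assign to any other set the largest cost of an occurring subset, or $0$ if there is none.

\begin{definition}[$g$-congestion game]
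An \emph{aggregation function} $g$ maps every finite, possibly empty, list of non-negative numbers to a non-negative number and has the following properties.
\begin{description}
\item[Symmetry:] Permuting the list or appending a zero does not change $g$.
\item[Monotonicity:] $g$ is non-decreasing in each entry.
\item[Unboundedness:] On lists with one entry, $g(M)\to\infty$ as $M\to\infty$.
\end{description}
The \emph{$g$-congestion game} of a congestion model has private costs $\pi_i(x)=g\big((c_f(N_f(x)))_{f\in x_i}\big)$.
\end{definition}

Unboundedness is used only for lower bounds. We put $\Delta_n(g)=\infty$ if no $\alpha$ satisfies~\eqref{eq:delta}. We can now state our main result.

\begin{theorem}\label{thm:main}
For every aggregation function $g$, every $n$ and every real $\alpha\geq1$, the following are equivalent.
\begin{enumerate}
\item $\alpha\geq\Delta_n(g)$.
\item Every $n$-player $g$-congestion game has the $\alpha$-entry property.
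\item Every $n$-player $g$-congestion game has the $\alpha$-LIP.
\item Every $n$-player $g$-congestion game has an $\alpha$-SNE.
\item Every $n$-player $g$-congestion game with two strategies per player has an $\alpha$-PNE.
\end{enumerate}
\end{theorem}

In the worst case, stability against all coalitions thus costs no more than stability against single players. The lower bound rests on the next lemma, which turns a cycle of improving moves into a game without equilibria.

\begin{lemma}\label{lem:closing}
Let $Z$ be a non-empty set of profiles of a $g$-congestion game. Suppose that from each $z\in Z$, some coalition of size at most $k$ has an $\alpha$-improving move into $Z$. Then one can add new facilities to the existing strategies so that the resulting game has no $(\alpha,k)$-SNE. Each new facility costs $0$ unless all $n$ players use it.
\end{lemma}

We next evaluate the threshold for some familiar rules.

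\begin{corollary}\label{cor:examples}
The threshold is $n^{1/p}$ for the $L_p$-norm, $1\leq p\leq\infty$. It is $\min\{n,r\}$ if each player pays the sum of her $r$ largest facility costs.
\end{corollary}
\begin{proof}
For $p<\infty$, the $p$th power of the norm is additive under concatenation, which gives~\eqref{eq:delta} with $\alpha=n^{1/p}$. The sum of the $r$ largest entries is subadditive under concatenation and at most $r$ times the largest entry, which gives $\alpha=\min\{n,r\}$. The case $p=\infty$ is $r=1$. The lists $u_1=\dots=u_n=(1)$ attain all of these bounds.
\qed\end{proof}

For $p=\infty$, Theorems~\ref{thm:entry} and~\ref{thm:main} give back the $\pi$-LIP of bottleneck congestion games, together with a SNE that minimizes the largest private cost. We also obtain a counterpart, for PNE in this model, of Kukushkin's necessity theorem~\cite{Kuk}.

\begin{corollary}
Let $n\geq2$. All $n$-player $g$-congestion games have a PNE if and only if $g(u)=g(\max u)$ for every non-empty list $u$.
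\end{corollary}
\begin{proof}
Such a function satisfies~\eqref{eq:delta} with $\alpha=1$. Conversely, $\Delta_n(g)=1$ implies $g(u\oplus v)\leq\max\{g(u),g(v)\}$. Induction on the length of $u$ gives $g(u)\leq g(\max u)$, and monotonicity gives equality.
\qed\end{proof}

\section{Congestion Games with Load-Dependent Costs}\label{sec:load}

The lower bound in Theorem~\ref{thm:main} uses facilities whose cost depends on the identity of their users. We now assume that player $i$ has a weight $w_i>0$, and that $f$ costs $c_f(w(N_f(x)))$, where $w(T)=\sum_{i\in T}w_i$ and $c_f:\R_+\to\R_+$ is non-decreasing.

We state the results for the case that $g$ is the sum. For the $L_p$-norm with $p<\infty$, every factor is to be replaced by its $p$th root. Indeed, an $\alpha$-improving move for this norm is the same as an $\alpha^p$-improving move for the sum of the costs $c_f^p$.

\subsection{Weighted Players}

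\begin{theorem}\label{thm:weighted}
Let $n\geq2$ and $\alpha=\Phi_{n-1}$. In every weighted congestion game with $n$ players and non-decreasing costs, each sequence of $\alpha$-improving moves of single players is finite. In particular, the game has a $\Phi_{n-1}$-PNE.
\end{theorem}

Christodoulou et al.~\cite[Theorem~5 of the arXiv version]{CGGPW} construct, for each $n\geq2$, such a game that has no $\alpha$-PNE for any $\alpha<\Phi_{n-1}$. Hence the threshold is exactly $\Phi_{n-1}$. For two players it is the golden ratio.

The potential is again built from entry costs. This time each facility has its own order of entry, chosen to maximize a weighted sum of these costs.

\subsection{Unweighted Players}

If all weights are $1$, exact PNE exist~\cite{Rosenthal}. The next theorem shows how the threshold grows with the size of the coalitions.

\begin{theorem}\label{thm:unweighted}
Let $1\leq k\leq n$. Every unweighted congestion game with $n$ players and non-decreasing costs has an $(\alpha,k)$-SNE for $\alpha=\min\{k,(n+1)/2\}$. For every $\alpha$ with $1\leq\alpha<\min\{k,\lfloor n/2\rfloor\}$, some such game has no $(\alpha,k)$-SNE.
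\end{theorem}

Two constants remain open. For unweighted games and $k>n/2$, our bounds differ by up to $1$. For SNE in weighted games, Theorems~\ref{thm:main} and~\ref{thm:unweighted} only place the threshold between $\lfloor n/2\rfloor$ and $n$. This does show that it exceeds the threshold for PNE by a factor of order $\ln n$.

\section{Infinite Strategic Games}

In a \emph{splittable} game, player $i$ distributes a demand $d_i>0$ over the finitely many sets in $X_i$. Her strategy $\xi_i$ is thus a point of a simplex. Let $\xi_i^f$ be the amount that she places on sets containing $f$. She \emph{uses} $f$ if $\xi_i^f>0$. Facility $f$ costs $c_f(\sum_i\xi_i^f)$, where $c_f:\R_+\to\R_+$ is non-decreasing. Each player applies $g$ to the costs of the facilities that she uses. For $g=\max$, these are the infinite bottleneck congestion games of~\cite{HKM}.

\begin{theorem}\label{thm:infinite}
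Let $\alpha=\Delta_n(g)<\infty$. Every splittable $g$-congestion game with $n$ players has the $\alpha$-LIP. If all $c_f$ are lower semicontinuous and $g$ is lower semicontinuous on $\R_+^F$, then the game has an $\alpha$-SNE.
\end{theorem}

In particular, splittable bottleneck games with left-continuous costs have an exact SNE; compare also the more abstract model in~\cite{Kuk}. This covers costs that jump as soon as a capacity is exceeded. The assumption on the costs cannot be dropped.

\begin{example}
One player with $g=\max$ splits a unit demand between two facilities. Let $c_1(\ell)=\ell$, and let $c_2(\ell)$ be $0$ for $\ell<1/2$ and $2$ otherwise. If she places $t$ on the second facility, she pays $1-t$ for $t<1/2$ and $2$ otherwise. No strategy is optimal.
\end{example}

\section{Extensions}

Harks et al.~\cite{HKM} note that each player may apply her own strictly increasing function to the common bottleneck cost. We consider arbitrary player-specific costs $c_{i,f}(T)\geq0$, defined for $i\in T\subseteq N$ and non-decreasing in $T$. Player $i$ pays $\pi_i(x)=\max_{f\in x_i}c_{i,f}(N_f(x))$, where $\max\emptyset=0$.

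Let $H=(h_{ij})_{i\neq j}$ be a family of non-negative numbers. A facility $f$ is \emph{$H$-bounded} if, for all $T$ and all distinct $i,j\in T$,
\begin{equation}\label{eq:bounded}
c_{i,f}(T)>c_{i,f}(T\setminus\{j\})\quad\Longrightarrow\quad c_{i,f}(T)\leq h_{ij}\,c_{j,f}(T).
\end{equation}
In words, $j$ can raise the cost of $i$ to at most $h_{ij}$ times what she pays herself. Let $\mu(H)$ be the maximum of $1$ and all geometric means $(h_{i_1i_2}h_{i_2i_3}\cdots h_{i_ri_1})^{1/r}$ over cycles of $r\geq2$ distinct players.

\begin{theorem}\label{thm:hetero}
Every bottleneck congestion game with $H$-bounded facilities has the $\mu(H)$-LIP, and hence a $\mu(H)$-SNE. For every $H$ and every $\alpha$ with $1\leq\alpha<\mu(H)$, some such game has no $\alpha$-PNE.
\end{theorem}

Exact SNE are therefore guaranteed if and only if no cycle of $H$ has a product larger than $1$. As an application, divide the players into priority classes. Let each class have its own positive, monotone cost function on each facility, depending only on the users of equal or higher priority. We can take $h_{ij}=1$ within a class, $h_{ij}=0$ if $j$ has lower priority than $i$, and a large constant otherwise. Every cycle that leaves a class has product $0$, so an exact SNE exists.

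Facilities with common costs satisfy~\eqref{eq:bounded} with all $h_{ij}=1$. By Theorem~\ref{thm:hetero}, all other facilities with this property may be added to the model of~\cite{HKM} without losing SNE. No further facility may be added.

\begin{proposition}\label{prop:maximal}
Suppose that $f$ violates~\eqref{eq:bounded} with $h_{ij}=1$. Then some bottleneck congestion game that consists of two copies of $f$ and of facilities with common costs has no PNE.
\end{proposition}

\appendix
\section*{Appendix}

\subsection*{Proof of Theorem~\ref{thm:entry}}
\begin{proof}
1. Let $(x,y)$ be an $\alpha$-improving move of $S$, and choose $\sigma$ with $\phi(x)=m(\sigma,x)$. Obtain $\tau$ from $\sigma$ by moving the members of $S$ to the end and keeping the order of the other players. Write $e_t,m_t$ for the values at $(\sigma,x)$ and $e'_t,m'_t$ for those at $(\tau,y)$.

Let $a$ be the first position of a member of $S$ in $\sigma$, and let $r\geq a$ be the last position with $e_r=m_a$. Then
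\begin{equation}\label{eq:r}
m_t\geq m_r=m_a\ \text{ for }t\leq r,\qquad e_l<m_r\ \text{ for }l>r.
\end{equation}
We bound $e'_t$ in two cases. If $\tau(t)=i\in S$, then $i$ has position at least $a$ in $\sigma$, so (E1) and (E2) give
\[
e'_t\leq\pi_i(y)<\pi_i(x)/\alpha\leq m_a=m_r.
\]
If $\tau(t)=\sigma(l)\notin S$, then this player and her predecessors in $\tau$ have kept their strategies, and $\tau[t]\subseteq\sigma[l]$. Hence $e'_t\leq e_l$ by (E1). Here $l\geq t$. If $t\geq a$, then even $l>t$, because $\sigma(a)$ precedes her in $\sigma$ but not in $\tau$.

Together with~\eqref{eq:r}, the two cases yield $m'_t\leq m_t$ for all $t\leq r$, and $m'_r<m_r$. Thus $m(\tau,y)\prec\phi(x)$, and therefore $\phi(y)\prec\phi(x)$.

2. For $\alpha=1$, conditions (E1) and (E2) give $e_l\leq\pi_{\sigma(l)}(x)\leq m_l$ for all $\sigma$ and $l$. Hence $m_t(\sigma,x)=\max_{l\geq t}\pi_{\sigma(l)}(x)$. This maximum over $n-t+1$ players is at least the $t$th largest private cost. Equality holds for all $t$ if $\sigma$ sorts the players by non-increasing cost.

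3. The first part shows that $x^*$ is an $\alpha$-SNE. Using (E2), the minimality of $x^*$, and (E1), in this order, we obtain
\[
\max_i\pi_i(x^*)\leq\alpha\,\phi_1(x^*)\leq\alpha\,\phi_1(y)\leq\alpha\max_i\pi_i(y).
\]
This completes the proof.
\qed\end{proof}

\subsection*{Proof of Lemma~\ref{lem:closing}}
\begin{proof}
Let $u_i(x)$ be the list of facility costs of player $i$ in the given game. Let $d(x)$ be the least number of players in whose strategies $x$ differs from a profile in $Z$. Put $M_0=0$. Since $X$ is finite and $g$ is unbounded, we can successively choose $M_1,\dots,M_n$ with
\begin{equation}\label{eq:M}
g(M_d)>\alpha\max_{i\in N,\,y\in X}g\big(u_i(y)\oplus(M_{d-1})\big).
\end{equation}
For each profile $z\notin Z$, create a facility $f_z$ and add it to the strategy $z_i$ of every player $i$. It costs $M_{d(z)}$ if all players use it, and $0$ otherwise. We identify the enlarged strategies with the original ones.

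In a profile $x$, all players use $f_z$ if and only if $z=x$. So player $i$ now pays $g(u_i(x)\oplus(M_{d(x)}))$. On $Z$ the costs are unchanged, and the assumed moves are still $\alpha$-improving. If $x\notin Z$, some player can change her strategy so as to reach a profile $y$ with $d(y)=d(x)-1$. She pays at least $g(M_{d(x)})$ in $x$, so her move is $\alpha$-improving by~\eqref{eq:M}.
\qed\end{proof}

\subsection*{Proof of Theorem~\ref{thm:main}}
\begin{proof}
The implication $2\Rightarrow3$ is Theorem~\ref{thm:entry}, $3\Rightarrow4$ holds because the games are finite, and $4\Rightarrow5$ is immediate.

$1\Rightarrow2$: Define $\pi_i(x_T)=g\big((c_f(N_f(x)\cap T))_{f\in x_i}\big)$. Condition (E1) follows from the monotonicity of $c_f$ and $g$.

For (E2), fix $x$, $\sigma$ and $i=\sigma(t)$. The last user of any facility in $x_i$ has some position $l\geq t$. For each such $l$, let $u_l$ list the costs $c_f(N_f(x))$ of those $f\in x_i$ whose last user is $\sigma(l)$. Player $\sigma(l)$ uses these facilities, and they have their final cost already in $x_{\sigma[l]}$. Thus $u_l$ is a sublist of her list of costs in $x_{\sigma[l]}$. Deleting an entry has the same effect on $g$ as lowering it to zero, so $g(u_l)\leq e_l(\sigma,x)$. We apply~\eqref{eq:delta}, with empty lists for $l<t$, and obtain
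\[
\pi_i(x)=g(u_t\oplus\dots\oplus u_n)\leq\alpha\max_{l\geq t}g(u_l)\leq\alpha\,m_t(\sigma,x).
\]

$5\Rightarrow1$: Suppose that $\alpha<\Delta_n(g)$, and choose lists with $g(u_1\oplus\dots\oplus u_n)>\alpha\max_jg(u_j)$. For each player $j$ and each $b\in\{0,1\}$, create a set $F_{j,b}$ with one facility for each entry of $u_j$. Such a facility has that entry as its cost if $j$ is among its users, and costs $0$ otherwise. These cost functions are monotone. Player $i$ has two strategies, labeled by $b\in\{0,1\}$, namely
\[
\bigcup_{j<i}F_{j,1-b}\ \cup\ \bigcup_{j\geq i}F_{j,b}.
\]
Up to zeros, her list of costs in $x\in\{0,1\}^n$ consists of the lists $u_j$ with $j<i$ and $x_j\neq x_i$, and of the lists $u_j$ with $j\geq i$ and $x_j=x_i$.

Let $Z$ consist of the profiles $z(i,b)$, for $i\in N$ and $b\in\{0,1\}$, in which players $1,\dots,i-1$ choose $b$ and all others choose $1-b$. In $z(i,b)$, player $i$ pays $g(u_1\oplus\dots\oplus u_n)$. After switching to $b$ she pays $g(u_i)$. This move is $\alpha$-improving. It leads to $z(i+1,b)$ if $i<n$, and to $z(1,1-b)$ if $i=n$. Lemma~\ref{lem:closing} with $k=1$ now yields a game with two strategies per player and no $\alpha$-PNE.
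\qed\end{proof}

\subsection*{Proof of Theorem~\ref{thm:weighted}}
Number the players so that $w_1\geq\dots\geq w_n$, and put $\lambda_j=(1+1/\alpha)^{n-j}$. These numbers decrease in $j$, and $\lambda_1=\alpha$ by the definition of $\Phi_{n-1}$. Summing a geometric series gives $\sum_{i>j}\lambda_i=\alpha(\lambda_j-1)$, that is,
\begin{equation}\label{eq:lambda}
\lambda_1+\sum_{i>j}\lambda_i=\alpha\lambda_j\qquad\text{for all }j\in N.
\end{equation}
Given an order of a set $T\subseteq N$, let $W_i$ be the total weight of $i$ and her predecessors. Define $\Psi_f(T)$ as the maximum of $\sum_{i\in T}\lambda_ic_f(W_i)$ over all orders of $T$, with $\Psi_f(\emptyset)=0$. The theorem follows from a bound on the marginal values of $\Psi_f$.

\begin{lemma}\label{lem:marginal}
Let $j\notin T$ and $C=c_f(w(T)+w_j)$. Then
\[
\lambda_jC\leq\Psi_f(T\cup\{j\})-\Psi_f(T)\leq\alpha\lambda_jC.
\]
\end{lemma}
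\begin{proof}
For the first inequality, append $j$ to an optimal order of $T$.

For the second, fix an optimal order of $T\cup\{j\}$, and let the numbers $W_i$ refer to it. Put $i_0=j$. Let $i_1,\dots,i_r$ be the players who come after $j$ and have an index smaller than $j$, in their order of appearance; possibly $r=0$. Each of them has weight at least $w_j$. We construct an order of $T$ by putting $i_{s+1}$ in the position of $i_s$, for $0\leq s<r$, and deleting the old position of $i_r$.

Consider a position that precedes the deleted one. The set of players up to this position either is unchanged, or has $j$ replaced by one of $i_1,\dots,i_r$. Its weight therefore does not decrease. We use this to bound the loss in $\sum_i\lambda_ic_f(W_i)$ for three groups of players.

First, the players outside $\{i_0,\dots,i_r\}$ who precede the deleted position cause no loss.

Second, the term of $i_0$ disappears, and for $s\geq1$ the new term of $i_s$ is at least $\lambda_{i_s}c_f(W_{i_{s-1}})$. The loss from these players is at most
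\[
\lambda_jc_f(W_{i_0})+\sum_{s=1}^r\lambda_{i_s}\big(c_f(W_{i_s})-c_f(W_{i_{s-1}})\big)\leq\lambda_1c_f(W_{i_r})\leq\lambda_1C.
\]
Here we used that the differences are non-negative and that $\lambda_1$ is the largest multiplier.

Third, each player $i$ after the deleted position has $i>j$ and causes a loss of at most $\lambda_iC$.

By~\eqref{eq:lambda}, the total loss is at most $\alpha\lambda_jC$. Since $\Psi_f(T)$ is at least the value of the new order, the claim follows.
\qed\end{proof}

\begin{proof}[of Theorem~\ref{thm:weighted}]
Put $P(x_T)=\sum_{f\in F}\Psi_f(N_f(x)\cap T)$. Summing Lemma~\ref{lem:marginal} over $f\in x_j$ gives
\[
\lambda_j\pi_j(x)\leq P(x)-P(x_{-j})\leq\alpha\lambda_j\pi_j(x)
\]
for every profile $x$. If $(x,y)$ is an $\alpha$-improving move of player $j$, then $x_{-j}=y_{-j}$, and hence $P(y)-P(x)\leq\lambda_j(\alpha\,\pi_j(y)-\pi_j(x))<0$. As $X$ is finite, so is every sequence of such moves.
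\qed\end{proof}

\subsection*{Proof of Theorem~\ref{thm:unweighted}}
\begin{proof}
\emph{Upper bound.} We may assume that $c_f(0)=0$. For $\theta=1,\dots,n$, put $\delta_{f,\theta}=c_f(\theta)-c_f(\theta-1)\geq0$ and $\gamma_\theta=\sqrt{\min\{\theta,k\}}$. Define
\[
\psi_\theta(\ell)=\begin{cases}\gamma_\theta+\ell-\theta&\text{if }\ell\geq\theta,\\0&\text{otherwise,}\end{cases}
\qquad
P(x_T)=\sum_{f\in F}\sum_{\theta=1}^n\delta_{f,\theta}\,\psi_\theta(|N_f(x)\cap T|).
\]
Let $S$ be a coalition of size $s\leq k$. Consider a facility with $a\leq s$ users in $S$ and $r\leq n-s$ other users, and put $D=\psi_\theta(r+a)-\psi_\theta(r)$. If $a=0$ or $\theta>r+a$, then $D=0$. We claim that in all other cases
\begin{equation}\label{eq:D}
a\leq\sqrt s\,D\leq\alpha a.
\end{equation}
If $\theta\leq r$, then $D=a$, and the claim follows from $1\leq\sqrt s\leq\alpha$. If $r<\theta\leq r+a$, then $D=\gamma_\theta-\theta+r+a$. Since $\gamma_\theta-\theta$ is non-increasing in $\theta$, we get
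\[
\sqrt a\leq\gamma_{r+a}\leq D\leq\gamma_{r+1}+a-1\leq a\,\gamma_{r+1}.
\]
Now~\eqref{eq:D} follows from $\sqrt{sa}\geq a$ and
\[
\sqrt s\,\gamma_{r+1}\leq\min\big\{\sqrt{sk},\sqrt{s(n+1-s)}\big\}\leq\alpha.
\]
We multiply~\eqref{eq:D} by $\delta_{f,\theta}$ and sum over $\theta\leq r+a$ and over all facilities. For every profile $x$, this gives
\[
\sum_{i\in S}\pi_i(x)\leq\sqrt s\,\big(P(x)-P(x_{-S})\big)\leq\alpha\sum_{i\in S}\pi_i(x).
\]
For an $\alpha$-improving move $(x,y)$ of $S$, it follows that $\sqrt s\,(P(y)-P(x))\leq\sum_{i\in S}(\alpha\,\pi_i(y)-\pi_i(x))<0$. So every minimizer of $P$ is an $(\alpha,k)$-SNE.

\emph{Lower bound.} Let $q=\min\{k,\lfloor n/2\rfloor\}>\alpha$, and take disjoint teams $A$ and $B$ of $q$ players each. Every remaining player has one strategy, consisting of a private facility of cost $0$. For $j\in A\cup B$ and $b\in\{0,1\}$, create a facility $(j,b)$ that costs $1$ at loads above $q$ and $0$ otherwise. Strategy $b\in\{0,1\}$ of player $i$ is
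\[
\{(i,b)\}\cup\{(j,b):j\in B\}\ \text{ if }i\in A,\qquad
\{(i,b)\}\cup\{(j,1-b):j\in A\}\ \text{ if }i\in B.
\]
Let $Z$ consist of the four profiles in which each team is unanimous. If the teams choose the same label, the members of $A$ pay $q$ and those of $B$ pay $1$. Otherwise, the members of $A$ pay $1$ and those of $B$ pay $q$. In both cases, the team that pays $q$ can switch its label and pay $1$, which is an $\alpha$-improving move into $Z$. We now apply Lemma~\ref{lem:closing}. The costs of the added facilities depend only on their loads, so the game remains unweighted.
\qed\end{proof}

\subsection*{Proof of Theorem~\ref{thm:infinite}}
\begin{proof}
For $i\in T$, let $u_i(\xi_T)\in\R_+^F$ have the entry $c_f(\sum_{j\in T}\xi_j^f)$ if $\xi_i^f>0$, and $0$ otherwise. Put $\pi_i(\xi_T)=g(u_i(\xi_T))$. These partial costs satisfy (E1). A facility has its final load once its last user has entered, so the proof of (E2) in Theorem~\ref{thm:main} applies unchanged. Theorem~\ref{thm:entry}, which does not require finiteness, gives the $\alpha$-LIP.

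Now assume lower semicontinuity. Each entry of $u_i(\xi_T)$ is the product of a non-negative lower semicontinuous function and the indicator of an open set, and is therefore lower semicontinuous. Let $\xi^\nu\to\xi$, and write $u^\nu=u_i(\xi^\nu_T)$ and $u=u_i(\xi_T)$. The entrywise minimum of $u^\nu$ and $u$ converges to $u$. Since $g$ is monotone and lower semicontinuous,
\[
\liminf_\nu g(u^\nu)\geq\liminf_\nu g(\min\{u^\nu,u\})\geq g(u).
\]
Thus all partial costs, and hence all functions $m_t(\sigma,\cdot)$, are lower semicontinuous.

The set $Y_0$ of all pairs $(\sigma,\xi)$ is compact. For $t=1,\dots,n$, let $Y_t$ be the set of minimizers of $m_t$ on $Y_{t-1}$. By induction, each $Y_t$ is non-empty and compact. If $(\sigma,\xi)\in Y_n$, then $\xi$ is a lexicographical minimizer of $\phi$, and so an $\alpha$-SNE.
\qed\end{proof}

\subsection*{Proof of Theorem~\ref{thm:hetero}}
\begin{proof}
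\emph{Upper bound.} Write $\mu=\mu(H)$. We first rescale the costs by the usual longest-path construction. Give the arc $(i,j)$ the value $h_{ij}/\mu$. Let $v_i\geq1$ be the largest product of values along a walk that starts in $i$, the empty walk included. This maximum exists because every cycle has a product of at most $1$. By construction, $h_{ij}v_j\leq\mu v_i$ for all $i\neq j$.

Dividing the costs of each player $i$ by $v_i$ does not change the improving moves. By Theorem~\ref{thm:entry}, it suffices to verify the $\mu$-entry property for the partial costs $\max_{f\in x_i}c_{i,f}(N_f(x)\cap T)/v_i$. Condition (E1) is clear.

For (E2), let $i=\sigma(t)$, $f\in x_i$ and $T_l=N_f(x)\cap\sigma[l]$. Choose the least $l\geq t$ with $c_{i,f}(T_l)=c_{i,f}(T_n)$. If $l=t$, then $c_{i,f}(T_n)/v_i\leq e_t$. Otherwise, $j=\sigma(l)$ uses $f$, and her entry raises the cost of $i$ on $f$. Then~\eqref{eq:bounded} gives
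\[
\frac{c_{i,f}(T_n)}{v_i}\leq\frac{h_{ij}\,c_{j,f}(T_l)}{v_i}\leq\mu\,\frac{c_{j,f}(T_l)}{v_j}\leq\mu\,e_l.
\]
Taking the maximum over $f\in x_i$ proves (E2).

\emph{Lower bound.} As $\mu>1$, we can renumber the players so that $\prod_{i=1}^rh_{i,i+1}=\mu^r$ for some $r\geq2$, with indices taken modulo $r$. Hence there are $v_1,\dots,v_r>0$ with $h_{i,i+1}v_{i+1}=\mu v_i$. Create facilities $(i,b)$ for $i\leq r$ and $b\in\{0,1\}$. On $(i,b)$, player $i+1$ always pays $v_{i+1}$, and player $i$ pays $\mu v_i$ if $i+1$ is present. All other costs are $0$. These facilities are monotone and $H$-bounded.

Strategy $b$ of a player $i<r$ is $\{(i-1,b),(i,1-b)\}$, and that of player $r$ is $\{(r-1,b),(r,b)\}$. Each remaining player uses a private facility of cost $0$. In every profile, either $x_i\neq x_{i+1}$ for some $i<r$, or $x_i=x_{i+1}$ for $i=r$. This player $i$ pays $\mu v_i$, and she pays $v_i$ after switching. So no profile is an $\alpha$-PNE.
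\qed\end{proof}

\subsection*{Proof of Proposition~\ref{prop:maximal}}
\begin{proof}
By assumption, there are distinct players $i,j$ in some set $T$, and a number $\delta$, with
\[
\max\{c_{i,f}(T\setminus\{j\}),\,c_{j,f}(T)\}<\delta<c_{i,f}(T).
\]
Take copies $f_0,f_1$ of $f$, and facilities $f'_0,f'_1$ that cost $\delta$ with at least two users and $0$ otherwise. Strategy $b\in\{0,1\}$ is $\{f_b,f'_b\}$ for player $i$ and $\{f_b,f'_{1-b}\}$ for player $j$. The other players in $T$ have the single strategy $\{f_0,f_1\}$. Each player outside $T$ uses a private facility of cost $0$.

If $i$ and $j$ choose the same label, then $i$ lowers her cost from $c_{i,f}(T)$ to $\delta$ by switching. If they choose different labels, then $j$ pays at least $\delta$, and she pays $c_{j,f}(T)<\delta$ after switching. Hence there is no PNE.
\qed\end{proof}

\end{document}
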